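# Network Slicing Games: The Computational Limits of Customization

Claude

*Autonomous unpublished manuscript*

*Abstract*—In dynamic network slicing, each tenant spreads a fixed share over its users, and each base station divides its capacity according to the resulting weights. The efficiency and fairness guarantees of this scheme, known in economics as the Shapley–Shubik trading post, hold at a Nash equilibrium. We determine when an equilibrium can be found. For proportional sharing we prove a dichotomy over all smooth, strictly concave utilities satisfying the Inada conditions. If the index $-rf''(r)/f'(r)$ stays in $[1,2]$, the equilibrium is unique and a distributed protocol approximates it quickly. If the index leaves $[1,2]$ at even one rate, there can be exponentially many equilibria, and finding one is PPAD-hard even to constant accuracy. Thus the $\alpha$-fair game is polynomial-time solvable for $1\le\alpha\le2$ and PPAD-complete for every other rational $\alpha>0$. We then show that changing the sharing rule does not remove the obstacle. Every smooth, concave, anonymous, scale-free and work-conserving rule, except static slicing, is PPAD-hard for all large $\alpha$. This holds with equal shares and two tenants per base station.

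## I. INTRODUCTION

Network slicing is meant to give tenants both the gains of a shared infrastructure and control over how their own users are served. Caballero, Banchs, de Veciana and Costa-Pérez [1] proposed to achieve this with *share-constrained proportional allocation* (SCPA). They showed that an equilibrium protects every tenant and, for proportionally fair tenants, has bounded inefficiency and little envy.

These guarantees matter only if tenants can reach an equilibrium. For $\alpha$-fair utilities, [1] proves that round-robin best responses converge when $1\le\alpha\le2$, and reports simulations suggesting convergence for every $\alpha>0$. If one adjustment process fails, a designer can still try another process or another sharing rule. We therefore ask ($i$) for which utilities *any* efficient procedure can find an equilibrium, and ($ii$) whether some other rule can support every level of fairness.

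*Related work:* SCPA is the trading post of Shapley and Shubik [2]. Its equilibria were studied for linear utilities in [3] and for concave utilities in [4].

The closest recent work is by Ghosh [5], who studies continuous-time best responses. He shows that they converge to a unique equilibrium for fairness parameters in $[1,2]$, and can fail to converge for every common parameter outside $[1,2]$. That interval was therefore already known to be the threshold for this dynamic. Our convergence and cycling statements extend this picture to general utilities, and our contraction argument follows ideas of [1], [5]. Our main results are lower bounds for all algorithms and for a whole class of mechanisms.

With price-taking tenants, an $\alpha$-fair market equilibrium solves a convex program for every $\alpha$ [6], so the hardness below comes from price anticipation. Chen, Paparas and Yannakakis [7] turned a local failure of monotonicity into PPAD-hardness for price-taking exchange markets, and our dichotomy is in the same spirit. PPAD-hardness is also known for mixed equilibria of Colonel Blotto games [8], [9]. We know of no published hardness result for the concave games considered here.

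| | $0<\alpha<1$ | $1\le\alpha\le2$ | $2<\alpha<\infty$ |
|---|---|---|---|
| equilibrium exists | [1] | [1] | [1] |
| continuous best responses | can fail [5] | converge [5] | can fail [5] |
| computation (*this work*) | PPAD-complete | polynomial | PPAD-complete |

TABLE I: SCPA with $\alpha$-fair utilities.

*Key contributions:* After presenting the model (Section II), we give algorithms for the tractable utilities (Section III-B) and prove hardness for all remaining ones (Section III-C). Together these give the dichotomy (Section III-D). We then prove the impossibility theorem for general sharing rules (Section IV). All proofs are in the Appendix.

## II. SYSTEM MODEL

A set $\mathcal O$ of tenants shares a set $\mathcal B$ of base stations. Tenant $o$ has users $\mathcal U^o$. User $u$ is attached to station $b(u)$ and has capacity $c_u>0$. As in [1], every station serves at least two tenants.

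### A. Resource allocation model

Tenant $o$ has a share $s_o>0$, with $\sum_os_o=1$, which it splits into weights $w_u>0$. At station $b$, let $d_b^o$ be its total weight, $a_b^o$ the total weight of the others, and $l_b=a_b^o+d_b^o$ the load. Under SCPA, user $u$ gets the fraction $x_u=w_u/l_{b(u)}$ and the rate $r_u=c_ux_u$. The tenant's fraction of the station is $X_b^o=d_b^o/l_b$.

### B. Tenant utilities

Tenant $o$ maximizes $U^o=\sum_{u\in\mathcal U^o}\phi_uf_u(r_u)$, where the priorities $\phi_u>0$ sum to one.

**Definition 1.** *A function $f\in C^2(0,\infty)$ is* regular *if $f''<0$, $f'(0^+)=\infty$ and $f'(\infty)=0$. Its* fairness index *is $R_f(r)=-rf''(r)/f'(r)$.*

The $\alpha$-fair utility, given by $f'(r)=r^{-\alpha}$, has $R_f\equiv\alpha$. We write $m_u(x)=\phi_uc_uf_u'(c_ux)$.

### C. Equilibria and computational baselines

**Definition 2.** *A profile is an* $\varepsilon$-equilibrium *if no tenant can deviate and obtain more than $\sum_{u\in\mathcal U^o}\phi_uf_u(e^\varepsilon r_u)$. It is an* additive *$\varepsilon$-equilibrium if no tenant can gain more than $\varepsilon$.*

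Our lower bounds hold for both notions. A *schedule* is a sequence of tenants in which each appears infinitely often.

An instance of PURE-CIRCUIT is a possibly cyclic circuit in which every variable is the output of exactly one gate. One must assign values in $\{0,1,\bot\}$ so that:

- A NOR gate outputs $1$ if both inputs are $0$, and $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$, and both equal the input if the input is in $\{0,1\}$.

**Fact 1** ([10]). *PURE-CIRCUIT is PPAD-complete.*

We also allow COPY gates, which reproduce an input in $\{0,1\}$. By inserting binary trees of these, we assume that each variable is an input of at most two gates.

**Fact 2** ([13, Thm. 8], as stated in [14, Thm. 1]). *Let $F:[0,1]^n\to[0,1]^n$ be nonexpansive in $\|\cdot\|_\infty$, and suppose it can be evaluated to any number of bits in polynomial time. Then a point with $\|F(x)-x\|_\infty\le\varepsilon$ can be found in time polynomial in $n$ and $\log(1/\varepsilon)$.*

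## III. STRATEGIC BEHAVIOR AND NASH EQUILIBRIUM

In this section the mechanism is SCPA and all utilities are regular.

### A. Existence of Nash Equilibrium

The *multiplier* of a user $u\in\mathcal U^o$ at station $b$ is

$$\mu_u=\frac{l_b}{(1-X_b^o)\,m_u(x_u)}=\frac{l_b^2}{a_b^o\,m_u(x_u)}.\tag{1}$$

**Lemma 1.** *A tenant's best response is unique, is a $C^1$ function of the opposing loads, and is characterized by all its multipliers being equal. For each game there is $\gamma>0$ such that best responses satisfy $w_u\ge\gamma\sqrt{a^o_{b(u)}}$.*

For $\eta\le\gamma^2$, best responses therefore preserve the set of profiles with all weights at least $\eta$. Brouwer's theorem gives a Nash equilibrium. Applying the bound to the smallest weight shows that all equilibrium weights are at least $\gamma^2$.

### B. The Tractable Regime

Let $t=(t_b^o)$ range over real vectors indexed by the pairs in which $o$ has users at $b$. Let $T(t)_b^o$ be the logarithm of $d_b^o$ in the best response to the loads $a_b^o=\sum_{o'\ne o}\exp t_b^{o'}$. Fixed points of $T$ correspond one-to-one to equilibria.

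**Lemma 2.** *If $1\le R_{f_u}\le2$ for all users, then row $(o,b)$ of the Jacobian of $T$ has absolute sum at most $1-\frac12\exp T(t)_b^o$.*

Define
$$\Lambda=\max_o\ \frac{|\mathcal U^o|}{s_o}\max_{u,v\in\mathcal U^o}\frac{m_u(1)}{m_v(1)}.$$

**Theorem 1.** *Suppose $1\le R_{f_u}\le2$ for all users.*

1. *The equilibrium is unique, and best responses converge to it from every profile under every schedule.*
2. *An $\varepsilon$-equilibrium can be found in $O(\varepsilon^{-1}\log(2\Lambda))$ rounds. In each round, every tenant computes one best response to the loads at its own stations.*
3. *If each tenant is $\alpha_o$-fair with rational $\alpha_o\in[1,2]$, an $\varepsilon$-equilibrium can be found in time polynomial in the input size and $\log(1/\varepsilon)$.*

Part 2 uses Halpern's iteration [11] with the step sizes of [12]. Part 3 is our only use of Fact 2.

### C. The Intractable Regime

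**Theorem 2.** *Let $f$ be regular, with $R_f(r)\notin[1,2]$ for some $r$. Consider games with equal shares in which every user has utility $f$.*

1. *For some constant $\varepsilon>0$, finding an $\varepsilon$-equilibrium is PPAD-hard. This holds with boundedly many users per tenant and per station, and with priorities and capacities from a fixed finite set of rationals.*
2. *There are games with $O(n)$ users and at least $2^n$ equilibria.*
3. *There are a game and a periodic schedule for which best responses fail to converge from a nonempty open set of profiles. If $R_f<1$ somewhere, the schedule can be round-robin.*

For $\alpha$-fair utilities, the idea comes from three limiting cases of (1):

- A tenant that spends nearly everything on a station it nearly monopolizes has a multiplier inversely proportional to the tiny competing load.
- A user with a tiny fraction of a station has weight proportional to $\mu^{1/\alpha}$.
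- A tenant that spends nearly everything on a crowded station of load $l$ has $\mu$ proportional to $l^{1-\alpha}$.

The first two effects pass a signal from one tenant to arbitrarily many, with gain $1/\alpha$. This amplifies when $\alpha<1$. The third has gain $\alpha-1$, but passes a signal only from many tenants to few. When $\alpha>2$ we apply it repeatedly and pay the factor $1/\alpha$ once to return. In both cases we obtain an amplifying inverter, from which we build logic gates.

### D. The Dichotomy

Theorems 1 and 2 together give a complete classification.

**Theorem 3.** *For a set $\mathcal F$ of regular utilities, the following are equivalent:*

- *$1\le R_f\le2$ everywhere, for every $f\in\mathcal F$;*
- *every game with utilities from $\mathcal F$ has a unique equilibrium;*
- *in every such game, best responses converge from every profile under every schedule.*

*If these hold, an $\varepsilon$-equilibrium can be found in $O(\varepsilon^{-1}\log(2\Lambda))$ rounds. Otherwise, finding one is PPAD-hard for some constant $\varepsilon>0$.*

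**Corollary 1.** *Fix a rational $\alpha>0$. Finding an $\varepsilon$-equilibrium of an $\alpha$-fair game takes polynomial time if $\alpha\in[1,2]$, even for exponentially small $\varepsilon$. Otherwise it is PPAD-complete for some constant $\varepsilon>0$.*

## IV. BEYOND PROPORTIONAL ALLOCATION

Now let the designer choose how stations convert weights into fractions. We need to specify the choice only for equal shares, and only at stations where two tenants have one user each.

**Definition 3.** *A* sharing rule *is a concave $C^2$ function $g:(0,\infty)\to[0,1]$ with $g(t)+g(1/t)=1$. A user with weight $w$ facing weight $w'$ gets the fraction $g(w/w')$.*

Dependence on the ratio makes the rule scale-free. The identity says that the tenants are treated alike and no capacity is wasted. Examples are SCPA, Tullock's rules $t^\rho/(1+t^\rho)$ with $0<\rho\le1$ [15], static slicing $g\equiv\frac12$, and all mixtures of these.

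**Theorem 4.** *Let $g$ be any sharing rule other than static slicing. For every sufficiently large $\alpha$ there is $\varepsilon>0$ such that finding an $\varepsilon$-equilibrium with $\alpha$-fair utilities is PPAD-hard. The hard games have exact equilibria, equal shares, two tenants per station, and boundedly many users per tenant.*

For large $\alpha$, an unevenly divided station amplifies signals from many tenants to few. The difficulty is the return step, since $g$ may behave irregularly at extreme ratios. However, boundedness of $g$ forces, for infinitely many $n$, a response of size $\Omega(1/n)$ to a competitor of weight $e^{-\Omega(n)}$. Amplifying this response takes only $e^{O(\log^2n)}$ tenants, so one tenant can drive all of them at negligible cost.

## V. CONCLUSIONS

Unless PPAD is tractable, $[1,2]$ is exactly the range of fairness that SCPA can support with an efficient general procedure for reaching equilibrium. Under the same assumption, no sharing rule in Definition 3 other than static slicing supports every level of fairness.

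These are worst-case statements. The reductions use many tenants and very uneven priorities, and their constants $\varepsilon$ are small, so they are consistent with the simulations in [1]. Linear and max-min utilities are outside our classification. Rules that use reserve bids or leave capacity idle are also not covered.

## REFERENCES

[1] P. Caballero, A. Banchs, G. de Veciana and X. Costa-Pérez, "Network slicing games: Enabling customization in multi-tenant networks," arXiv:1612.08446, 2016.

[2] L. Shapley and M. Shubik, "Trade using one commodity as a means of payment," *J. Political Economy*, vol. 85, 1977.

[3] M. Feldman, K. Lai and L. Zhang, "The proportional-share allocation market for computational resources," *IEEE Trans. Parallel Distrib. Syst.*, vol. 20, 2009.

[4] S. Brânzei, V. Gkatzelis and R. Mehta, "Nash social welfare approximation for strategic agents," *Proc. ACM EC*, 2017.

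[5] A. Ghosh, "Continuous best-response dynamics in concave games," arXiv:2612.39751, 2026.

[6] E. Eisenberg, "Aggregation of utility functions," *Management Science*, vol. 7, 1961.

[7] X. Chen, D. Paparas and M. Yannakakis, "The complexity of non-monotone markets," *J. ACM*, vol. 64, 2017.

[8] M. Bichler and A. Ghosh, "The complexity of multiplayer Colonel Blotto games with player-specific values," arXiv:2609.30019, 2026.

[9] V. Pollatos and A. Kontogiannis, "The complexity of computing Nash equilibria in Colonel Blotto games," arXiv:2610.05956, 2026.

[10] A. Deligkas, J. Fearnley, A. Hollender and T. Melissourgos, "Pure-Circuit: Tight inapproximability for PPAD," arXiv:2209.15149.

[11] B. Halpern, "Fixed points of nonexpanding maps," *Bull. Amer. Math. Soc.*, vol. 73, 1967.

[12] S. Sabach and S. Shtern, "A first order method for solving convex bilevel optimization problems," *SIAM J. Optim.*, vol. 27, 2017.

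[13] OpenAI, "Strongly polynomial linear programming," preprint, November 2026.

[14] C. Fan and J. Kim, "Polynomial-time fixed-point computation in every fixed $\ell_p$ norm," arXiv:2612.20066, 2026.

[15] G. Tullock, "Efficient rent seeking," in *Toward a Theory of the Rent-Seeking Society*, 1980.

[16] C. Papadimitriou, "On the complexity of the parity argument and other inefficient proofs of existence," *J. Comput. Syst. Sci.*, vol. 48, 1994.

## APPENDIX

Notation introduced in a proof is local to it. We drop the superscript $o$ when the tenant is clear, and $\|\cdot\|$ denotes the maximum norm.

### Proof of Lemma 1

In terms of fractions, the tenant maximizes the strictly concave function $\sum_u\phi_uf_u(c_ux_u)$ over the compact convex set
$$\Big\{x\ge0:\ X_b<1\text{ for all }b,\ \ \sum_b\frac{a_bX_b}{1-X_b}\le s_o\Big\}.$$
The maximizer is unique and exhausts the share. It is positive because $f_u'(0^+)=\infty$. The Lagrange conditions say that $\mu_u=\mu$ for all $u$. The Lagrangian has a negative definite Hessian, so the implicit function theorem gives $C^1$ dependence.

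Let $k=|\mathcal U^o|$ and $\sigma=s_o/k$. Some user has weight at least $\sigma$. Since loads are at most 1, (1) gives $\mu\ge\mu_0:=\sigma/\max_vm_v(\sigma)$.

Take a user $u$ at station $b$. If $X_b\le\frac12$, then $m_u(x_u)\le2/\mu_0$. Otherwise some user $v$ of the tenant at $b$ has $x_v\ge\frac1{2k}$, and $m_u(x_u)=m_v(x_v)\le m_v(\frac1{2k})$. In both cases $x_u$ is bounded below by a positive constant. Finally, $l_b^2\ge a_b\mu_0m_u(1)$ by (1), and $w_u=x_ul_b$. □

### Proof of Lemma 2

Perturb $t$ in a direction of norm 1, and write $\hat y$ for the derivative of $\log y$. Then $|\hat a_b|\le1$. With $R_u=R_{f_u}(r_u)$, (1) and the definitions give
$$R_u\hat x_u=\hat\mu+\hat a_b-2\hat l_b,\qquad \hat l_b=X_b\hat d_b+(1-X_b)\hat a_b,\qquad \hat X_b=(1-X_b)(\hat d_b-\hat a_b).\tag{2}$$
Let $\bar R_b$ be the harmonic mean of the tenant's $R_u$ at $b$, with weights $x_u/X_b$. Then $\bar R_b\hat X_b=\hat\mu+\hat a_b-2\hat l_b$, and hence
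$$\hat d_b=(1-\kappa_b)\hat a_b+\kappa_b\hat\mu,\qquad 1/\kappa_b=\bar R_b(1-X_b)+2X_b.\tag{3}$$
The share constraint $\sum_bd_b\hat d_b=0$ yields
$$\hat\mu=-\frac1D\sum_bd_b(1-\kappa_b)\hat a_b,\qquad D=\sum_bd_b\kappa_b.\tag{4}$$
Put $q=1-\kappa_bd_b/D$. Substituting (4) into (3),
$$\hat d_b=(1-\kappa_b)q\,\hat a_b-\frac{\kappa_b}{D}\sum_{b'\ne b}d_{b'}(1-\kappa_{b'})\hat a_{b'}.$$
By hypothesis $\kappa_{b'}\in[\frac12,1]$, so $0\le1-\kappa_{b'}\le\kappa_{b'}$ and $D\le1$. Therefore $|\hat d_b|\le(1-\kappa_b)q+\kappa_bq=q\le1-d_b/2$. □

The same formulas give $|\hat\mu|\le1$, $|\hat l_b|\le1$ and $|\hat x_u|\le4$, so $|\hat w_u|\le5$.

### Proof of Theorem 1

*Part 1.* Let $t^*$ be a fixed point. By Lemma 2, $T$ is a contraction on every closed ball around $t^*$, so $t^*$ is unique. Along a schedule the distance to $t^*$ never increases. It shrinks by a fixed factor whenever all tenants have moved. The users' weights then converge by continuity.

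*Part 2.* Rescale a tenant's utility so that $\max_um_u(1)=1$, and let $\nu=\min_um_u(1)$. Then $\nu/x\le m_u(x)\le1/x^2$ on $(0,1]$. The proof of Lemma 1 gives $\mu_0\ge\sigma^3$, $x_u\ge\nu\sigma^3/4$ and $l_b^2\ge\nu\sigma^3a_b$. Since $\nu\sigma\ge1/\Lambda$, we may take $\gamma^2=1/(16\Lambda^9)$. Thus $t^*$ has entries in $[-L,0]$, where $L=\lceil\log(16\Lambda^9)\rceil$. So does the vector $t_0$ of logarithms of even splits over stations.

Iterate
$$t_j=\beta_jt_0+(1-\beta_j)T(t_{j-1}),\qquad \beta_j=\frac2{j+2}.$$
Since $T$ is nonexpansive, all $t_j$ and $T(t_j)$ lie within $L$ of $t^*$. Hence $\Delta_j=\|t_{j+1}-t_j\|$ satisfies $\Delta_0\le2L/3$ and
$$\Delta_j\le(1-\beta_{j+1})\Delta_{j-1}+2L(\beta_j-\beta_{j+1}).$$
By induction $\Delta_j\le4L/(j+3)$. It follows that $\|T(t_j)-t_j\|\le\Delta_j+2L\beta_{j+1}\le8L/(j+3)$.

Stop when this bound is at most $\varepsilon/10$, and output the best responses to $t_j$. Since $|\hat w_u|\le5$, each output weight is within a factor $e^{\varepsilon/2}$ of the best response to the output profile. Each rate is then within a factor $e^\varepsilon$ of its best-response value, so the output is an $\varepsilon$-equilibrium.

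*Part 3.* For an $\alpha$-fair tenant, weights within a station are proportional to $(\phi_uc_u^{1-\alpha})^{1/\alpha}$. Let $V_b$ be the $\alpha$-th power of the sum of these numbers. Then (1) becomes
$$d_b^\alpha(a_b+d_b)^{2-\alpha}=\mu V_ba_b.$$
The logarithmic derivative of the left side in $d_b$ lies between $\alpha$ and 2. Nested bisection on $\log d_b$ and $\log\mu$ therefore evaluates $T$ in polynomial time.

On the cube with sides $[-L,0]$, all entries of $T$ are at least $-2L$. So $T$, followed by projection onto the cube, is a contraction with factor $1-e^{-2L}/2$ and fixed point $t^*$. Fact 2, with residual $\varepsilon e^{-2L}/100$, gives $\|t-t^*\|\le\varepsilon/50$. We conclude as in Part 2, with slack left for rounding. □

### Conventions for the reductions

We rescale so that every share is 1. We also leave priorities unnormalized, which changes utilities only by constant factors. Each tenant has at most one user per station. A *passive* tenant has a single user, whose weight is therefore 1.

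**Lemma 3.** *Fix a regular $f$, and either SCPA or a nonconstant sharing rule. Consider games with at most $k_0$ users per tenant, loads at most $l_0$, and priorities and capacities in a fixed compact subset of $(0,\infty)$. There is $C_0$ such that:*

(a) *for $\varepsilon\le1$, every $\varepsilon$-equilibrium is an additive $C_0\varepsilon$-equilibrium;*

(b) *removing weight $t\le1/(2k_0)$ from a tenant's heaviest user costs it at most $C_0t$.*

*Proof.* (a) We have $f(e^\varepsilon r)-f(r)\le(e^\varepsilon-1)rf'(r)$, so it suffices to bound $rf'(r)$. If $f(0^+)$ is finite, then $rf'(r)\le f(r)-f(0^+)$. Otherwise, an even split guarantees a utility bounded below. Hence $\sum_u\phi_uf(e^\varepsilon r_u)$ is bounded below, and so is every $r_u$.

(b) The user's weight stays at least $1/(2k_0)$. Its fraction thus stays bounded below, and has derivative at most $2k_0$ in the weight. □

By (a), it suffices to treat additive equilibria.

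### Proof of Theorem 2

*The response function.* There are two cases. In Case A, $R_f(r_0)<1$ for some $r_0$. In Case B, $R_f\ge1$ everywhere and $R_f(r_0)>2$ for some $r_0$. Rescaling capacities and priorities, assume $r_0=1$ and $f'(1)=1$.

Put $R_0=R_f(1)$ and $Q(\mu)=(f')^{-1}(1/\mu)$, with $Q(0)=0$. Then $Q$ is continuous and increasing, $Q(1)=1$, and $Q'(1)=1/R_0$.

In Case A, set $k=0$ and $\Gamma(Y)=Q(1/Y)$.

In Case B, take a rational $\beta\in(0,1)$ and define
$$\Psi(\pi)=\frac{\pi}{f'(1/\pi)},\qquad G_\mu(\pi)=\beta+(1-\beta)\,\pi\,Q(\mu/\pi).$$
Because $R_f\ge1$, $\Psi$ is nonincreasing and $G_\mu$ is nondecreasing. Moreover, $G_\mu(\pi)/\pi$ decreases strictly from $\infty$ to $0$. So $G_\mu$ has a unique fixed point $\Pi(\mu)$, increasing in $\mu$, to which its iterates converge monotonically. We have $\Psi(1)=\Pi(1)=1$ and
$$\Psi'(1)=1-R_0<-1,\qquad \Pi'(1)=\frac{1-\beta}{1-\beta+\beta R_0}.$$
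Choose $\beta$ so small that $\Theta=\Psi\circ\Pi$ has $\Theta'(1)<-1$. Choose an even $k$ with $|\Theta'(1)|^k>R_0$, and set $\Gamma(Y)=Q(\Theta^k(1/Y))$, where $\Theta^k$ is the $k$-th iterate.

In both cases $\Gamma$ is positive, continuous and nonincreasing, with $\Gamma(1)=1$ and $\Gamma'(1)<-1$.

*The game.* A *network* is a directed graph without loops or parallel edges, with in-degrees at most 2 and out-degrees at most 4. It has node biases $B_i\ge B_*>0$ and edge gains $W_{ii'}$, all from a fixed finite subset of $(0,1]$. We build a game that enforces
$$\Big|z_i-\Gamma\Big(B_i+\sum_{i'\to i}W_{ii'}z_{i'}\Big)\Big|\le\eta.\tag{5}$$

Let $M$ be a large integer, with $\beta M$ an integer in Case B. Put $N_j=M^{2(k-j)}$ and $P_j=MN_j$. Choose $\delta>0$ so that
$$N_0\big(\sqrt\delta+f'(1/\sqrt\delta)\big)\le1/M.\tag{6}$$
Asymptotic notation refers to $M\to\infty$ and is uniform over networks.

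Each node has one *source* tenant, and $N_j$ tenants of *level* $j$ for $j=0,\dots,k$. The single tenant of level $k$ is its *emitter*. Their users are as follows.

| user | station | $\phi_uc_u$ | $c_u$ |
|---|---|---|---|
| home user of a level-0 tenant | its own *port* | $1/\delta$ | $1$ |
| home user of a level-$j$ tenant, $j\ge1$ | the node's *hub* $j$ | $P_j$ | $P_j$ |
| *feeder* of a level-$(j-1)$ tenant | the node's hub $j$ | $P_j$ | $N_{j-1}/(1-\beta)$ |
| home user of the source | shared with one passive tenant | $4$ | $2$ |
| *probe* of gain $W$ | see below | $1$ | $1/(W\delta)$ |

Hub $j$ also serves $\beta P_j$ passive tenants. The source of node $i$ has a probe of gain $B_i$ at every port of $i$. For each edge $i'\to i$, the emitter of $i'$ has a probe of gain $W_{ii'}$ at every port of $i$. Ports therefore have load at most 4.

The emitter of $i$ has one further probe, of gain 1, at a station shared with one passive tenant. Define $z_i$ as the weight of this probe divided by $\delta$. For a source, set $z=1$.

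Write a feeder's weight as $(1-\beta)\sigma/M$, and the load of hub $j$ as $P_j\pi$. With $\bar\sigma$ the average over the hub's feeders,
$$0\le\pi-\beta-(1-\beta)\bar\sigma\le1/M.\tag{7}$$
Let $\mu$ be the multiplier of a tenant's home user. For a user with weight $w$, fraction $x$ and station load $l$, (1) reads
$$\begin{aligned}
&\text{port home: }\ \mu=\frac{\delta l}{f'(x)(1-x)},&&\text{hub home: }\ \mu=\frac{\pi}{f'(w/\pi)(1-x)},\\
&\text{feeder: }\ \sigma=\pi\,Q\Big(\frac{\mu_u(1-x)}\pi\Big),&&\text{probe: }\ x=W\delta\,Q\Big(\frac{\mu_u(1-x)}l\Big).
\end{aligned}\tag{8}$$

A tenant is *balanced* if all its multipliers are within a factor $1+1/M$ of $\mu$. A best response is balanced.

A tenant is *tame* if its feeder, if any, has $\sigma\le\sigma^*$, and its probes, if any, satisfy $z\le Z$ and $|w/(W\delta)-z|\le e_M$. Tameness depends only on the tenant's own weights.

**Lemma 4.** *There are constants $\sigma^*$ and $Z\ge\Gamma(B_*)+1$, and a positive sequence $e_M\to0$, such that the following holds for large $M$. If every tenant is balanced or tame, then every tenant is tame.*

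*Proof.* A probe with $x\le\sqrt\delta$ has weight at most $4\sqrt\delta$. Any other probe has $w\le l\le\mu_uf'(1/\sqrt\delta)$ by (1). A tenant has at most $4N_0+1$ probes. By (6), a balanced tenant with $\mu=O(1)$ therefore spends $O(1/M)$ on probes.

A source with home weight $w$ has
$$\mu=\frac{(1+w)^2}{4f'(2w/(1+w))}\le1.$$
If it is balanced, it follows that $w=1-O(1/M)$ and $\mu=1-o(1)$. By (8), each of its probes then has $x\ge\frac12$ or $x\ge B_*\delta Q(1/16)$. If instead it is tame, its probes have $x\ge B_*\delta/8$. Thus every port home user has $1-x\ge c_0\delta$ for a constant $c_0>0$, and so $\mu\le4/c_0$.

A hub home user has $\pi\ge\beta$ and $x\le\frac12$, so $\mu\le2\Psi(\beta)$. Hence all multipliers of balanced tenants are at most a constant $C$, which does not depend on $\sigma^*$ or $Z$.

Choose $\sigma^*$ so that $(\sigma+2)Q(C/(\sigma+2))<\sigma$ whenever $\sigma>\sigma^*$. Consider the largest $\sigma$ at a hub. By (7), $\pi\le\sigma+2$. If this feeder's tenant is balanced, (8) gives
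$$\sigma\le\pi Q(C/\pi)\le(\sigma+2)Q(C/(\sigma+2)),$$
so $\sigma\le\sigma^*$. If it is tame, the same bound holds by definition.

Set $Z=\max\{Q(C),\Gamma(B_*)\}+1$. Using only $e_M\le\frac12$, we now know that every tenant spends $O(1/M)$ away from home. So every probe sees $l=1+O(1/M)$ and has $x=O(1/M)$. For a balanced tenant, (8) and uniform continuity of $Q$ on $[0,2C]$ give
$$w/(W\delta)=Q(\mu)+o(1)\tag{9}$$
at all its probes. For a source, $Q(\mu)=1+o(1)$. Taking $e_M$ at least twice these errors completes the proof. □

A *move* is a change of one tenant's weights, possibly trivial, after which that tenant is balanced. By Lemma 4, moves preserve tameness of the whole profile. The *program* of a node consists of one move of its source, then $n_0$ sweeps through each level $j=0,\dots,k-1$ in turn, and finally one move of its emitter.

**Lemma 5.** *For every $\eta>0$ there are $n_0$ and $M$ such that running the program of node $i$ from a tame profile establishes (5) at $i$, and leaves all other $z_{i'}$ unchanged.*

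*Proof.* The value $Y=B_i+\sum W_{ii'}z_{i'}$ lies in $[B_*,1+2Z]$ and is fixed during the program. Each port carries probe weight $\delta(Y+o(1))$. By (8), every level-0 move ends with $\mu=1/Y+o(1)$.

Suppose all moves of level $j-1$ end with $\mu=\bar\mu+o(1)$, where $\bar\mu$ lies in a fixed compact subset of $(0,\infty)$. Each such move sets $\sigma=\pi Q(\bar\mu/\pi)+o(1)$. We claim that from the end of sweep $m$ onward,
$$G_{\bar\mu}^m(\beta)-o(1)\le\pi\le G_{\bar\mu}^m(\sigma^*+2)+o(1).$$
This holds for $m=0$ by (7). After sweep $m+1$, every feeder last moved while the bounds for $m$ held. Monotonicity of $G_{\bar\mu}$ and (7) then give the bounds for $m+1$.

By Dini's theorem, both iterates tend to $\Pi(\bar\mu)$ uniformly in $\bar\mu$. So the final $\pi$ is arbitrarily close to $\Pi(\bar\mu)$ when $n_0$, and then $M$, are large. Later moves change $\pi$ by $O(1/M)$. By (8), all level-$j$ moves therefore end with $\mu=\Psi(\pi)+o(1)$, where $\pi\in[\beta,\sigma^*+2]$.

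After $k$ such steps, the emitter's multiplier is arbitrarily close to $\Theta^k(1/Y)$, or to $1/Y$ in Case A. Now (9) gives (5). □

*Comparators.* Choose $\omega\in(0,1)$ with $\omega|\Gamma'(1)|>1$. Let $h(z)=\Gamma(1-\omega+\omega z)$ and $H=h\circ h$. On $[0,\infty)$ the map $H$ is positive, bounded and nondecreasing, with $H(1)=1$ and $H'(1)>1$. It therefore has nearest fixed points $z^-<1<z^+$, with $z^->0$. For each small $t>0$, its iterates converge uniformly to $z^-$ on $[z^-,1-t]$ and to $z^+$ on $[1+t,z^+]$.

Put $B_*=\min\{\frac12,1-\omega\}$, $Z_0=\Gamma(B_*)+1$ and $\zeta=(z-z^-)/(z^+-z^-)$. If $\eta\le1$, then (5) implies $z_i\in[0,Z_0]$.

A *comparator* has one or two inputs and a threshold $\theta\in\{0.3,0.5,0.7\}$. It is a path of $2m+1\ge3$ nodes. The first computes $\Gamma(1+\rho(\sum\zeta-\theta))$, where the sum is over the inputs. The others compute $h$.

Choose $\rho>0$ so small that the first node has admissible bias and gains, and its exact output lies in $[z^-,z^+]$ for all inputs in $[0,Z_0]$. Then choose $m$ large, and finally $\eta$ small. By uniform continuity, if the inputs lie in $[0,Z_0]$ and the nodes satisfy (5), the output obeys
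$$\zeta_{\rm out}\in[-0.1,1.1],\qquad \sum\zeta\ge\theta+0.1\Rightarrow\zeta_{\rm out}\le0.1,\qquad \sum\zeta\le\theta-0.1\Rightarrow\zeta_{\rm out}\ge0.9.\tag{10}$$
Fix $n_0$, $M$ and $\delta$ for this $\eta$.

*Part 1.* Choose two rational cutoffs for $z$, corresponding to $\zeta$-values in $[0.1,0.2]$ and $[0.8,0.9]$. Read $z$ as $0$ if it is at most the first, as $1$ if it is at least the second, and as $\bot$ otherwise. By (10):

- One comparator with $\theta=0.5$ implements NOR.
- Two such comparators in series implement COPY.
- Comparators with $\theta=0.3$ and $\theta=0.7$, each followed by one with $\theta=0.5$, implement PURIFY. Indeed, every input is at distance at least $0.1$ from one of the two thresholds.

This gives a game of linear size with finitely many types of tenant. If all tenants are balanced, Lemma 4 makes them tame. Lemma 5, applied with trivial moves, then gives (5) everywhere, and hence a solution of the circuit.

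It remains to show that all tenants are balanced in an additive $\varepsilon$-equilibrium. We first bound the weights below, using Lemma 3(b).

Suppose a station has load below a small constant $t$. Some user there has fraction at most $\frac12$. Giving it weight $t$ from its tenant's heaviest user raises its fraction by at least $\frac14$. This gains a constant and costs at most $C_0t$. So, for small $t$ and $\varepsilon$, all loads are at least $t$.

Next suppose a user has $x<\xi$, for a small constant $\xi$. Adding weight $\xi l$ raises $x$ by an amount in $[\xi/3,\xi]$. This gains at least $\phi_uc_uf'(2c_u\xi)\xi/3$ and costs at most $C_0l_0\xi$. Since $f'(0^+)=\infty$, this is impossible for small $\xi$ and smaller $\varepsilon$. Thus all weights are at least $\xi t$.

These bounds are uniform under small perturbations of the priorities and capacities. Suppose there were unbalanced tenants in additive $\varepsilon_n$-equilibria, with $\varepsilon_n\to0$ and perturbations tending to zero. (Balance is measured with the unperturbed parameters.) Along a subsequence, the tenant's type is constant, and its weights and opposing loads have positive limits. The limit is an exact best response, so the ratios of its multipliers tend to 1, a contradiction. Hence some constant $\varepsilon$ and some fixed rational rounding of the parameters work for all circuits.

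*Part 2.* Let two one-input comparators with $\theta=0.5$ feed each other. Let $o$ be the last emitter of one of them. For small $\eta_0>0$, let $\mathcal K$ be the set of tame strategies of $o$ with all weights at least $\eta_0$, $z\le Z_0$ and $\zeta\le0.1$. This set is nonempty, compact and convex.

Modify the best-response map by projecting the response of $o$ onto $\mathcal K$. By Lemma 1 and Brouwer's theorem, it has a fixed point with all weights at least $\eta_0$. There all other tenants are balanced, so all tenants are tame. By Lemma 5 with trivial moves, all other nodes satisfy (5).

Now run the program of $o$'s node with best responses. Only its last move can change anything. By Lemmas 1, 4 and 5 and (10), that best response lies in $\mathcal K$. The projection is thus inactive, and the fixed point is an equilibrium. Replacing $\zeta\le0.1$ by $\zeta\ge0.9$ gives a second one. Take $n$ disjoint copies of the game.

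*Part 3.* Let one comparator with $\theta=0.5$ feed itself. Run its nodes' programs in order, repeatedly, with best responses. Start from a tame profile whose output has $z\le Z_0$ and $\zeta\le0.1$. These profiles have nonempty interior. By Lemma 5 and (10), the output alternates between $\zeta\ge0.9$ and $\zeta\le0.1$. In Case A, each tenant moves once per period. □

### Proof of Corollary 1

Only membership in PPAD remains. For fixed $\alpha$, the proof of Lemma 1 gives $\gamma\ge(2\Lambda)^{-O(1)}$. By (2)–(4), best responses are Lipschitz in logarithmic coordinates, with a constant depending only on $\alpha$. They can be evaluated by the bisection in the proof of Theorem 1.

Finding an approximate fixed point of this map, on the polytope of profiles with weights at least $\gamma^2$, is in PPAD by the standard reduction to Sperner's lemma [16]. A residual of $\varepsilon\gamma^2/10$ puts every weight within a factor $e^{\varepsilon/2}$ of a best response, and so gives an $\varepsilon$-equilibrium. □

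### Proof of Theorem 4

All capacities are 1. We choose constants in the order $K,\alpha,n,M,\varepsilon$.

*Step 1: one station.* Let $G(\tau)=g(e^\tau)$ and $\psi=G'$. Then $\psi$ is even. Concavity and nonnegativity of $g$ give $\psi'\le\psi$ and $\psi\le G$. By symmetry,
$$|\psi'|\le\psi,\qquad\psi\le\min\{G,1-G\}.$$
Since $g$ is not constant, the first inequality forces $\psi>0$ everywhere. Define
$$\Phi=\alpha\log G-\log\psi,\qquad \Xi(\tau)=\tau+\alpha\log\frac{G(\tau)}{1-G(\tau)}.$$
Then $1\le\Xi'\le1+2\alpha$ and $-1<\Phi'<\Xi'$.

A user with priority $\phi$, weight $w$ and log weight ratio $\tau$ has marginal utility $\phi e^{-\Phi(\tau)}/w$ with respect to its weight. Suppose this equals $e^y$, and that the opposing user has priority $\phi'$ and marginal utility $e^{y'}$. These two conditions are equivalent to
$$\Xi(\tau)=y'-y+\log(\phi/\phi'),\qquad \log w=\log\phi-y-\Phi(\tau).\tag{11}$$
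So both weights are functions of $(y,y')$. With $p=\Phi'(\tau)/\Xi'(\tau)\in(-1,1)$,
$$\partial_y\log w=-(1-p),\qquad\partial_{y'}\log w=-p.\tag{12}$$
In particular,
$$y\ge y'\ge0\ \Longrightarrow\ w(y,y')\le w(y',y')\le w(0,0).\tag{13}$$
By choosing $\phi$ and $\phi'$, we can *calibrate* the station to any prescribed $w$ and $\tau$ at one prescribed point $(y,y')$.

*Step 2: nodes.* Every nonpassive tenant has a *ballast* user, of priority $e^{\Phi(0)}$, facing a passive tenant. Its weight $e^\tau$ has log marginal utility $y=\Phi(0)-\Phi(\tau)-\tau$, which is strictly decreasing in $\tau$. This defines the ballast weight $w_0(y)\le1$ for $y\ge0$; we set $w_0(y)=0$ if there is no solution.

Put $\kappa=2\alpha\psi(0)$ and $S(y)=\kappa(1-w_0(y))$. Then $S$ is nondecreasing and $S(0)=0$. For bounded $y$ we have $\tau=O(1/\alpha)$, so $S'=\kappa e^\tau/(1+\Phi'(\tau))\to1$ uniformly as $\alpha\to\infty$.

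For any other station, write $E(y,y')=\kappa w(y,y')$. A *node* has one station for each input $y'$. Its output $y$ solves the share constraint
$$S(y)=\sum_{\rm inputs}E(y,y').\tag{14}$$
We use three kinds of node:

- The *inverter* $N_s$, for $s\in[0,K+1]$, has one station, calibrated at $(K,s)$ to $E=S(K)$ and $\tau=-1$. Thus $N_s(s)=K$. Write $N=N_K$.
- The *junction* $J$ has two stations, each calibrated like that of $N$.
- The *port* $P$ has one station, calibrated at $(1,y^-)$ to $E=S(1)$ and $\tau=\tau_n$. The numbers $y^-\in[0,K]$ and $\tau_n$ are chosen below.

Let $\bar Y=8Ke^{3K+1}+4$. Take $\alpha$ so large that $\frac12\le S'\le2$ and $w_0>0$ on $[0,\bar Y]$. By (12), every node satisfies
$$\sum_{\rm inputs} E(0,0)\le4Ke^{3K+1}\le S(\bar Y)-2.\tag{15}$$
The right side of (14) is positive and decreasing in $y$. By (13) and (15), inputs in $[0,\bar Y]$ therefore give a unique output in $[0,\bar Y]$.

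Using $S'\ge\frac12$ and (12), there is also a constant $A\ge2$, depending only on $K$, with the following *stability property* on $[0,\bar Y]$. If the inputs change by at most $e$, and (14) has error at most $e'$, then the output changes by at most $A(e+e')$.

*Step 3: amplification.* Let $\xi=G(-1)<\frac12$. As $\alpha\to\infty$, the stations of inverters and junctions have $\tau\to-1$ and $p\to1-\xi$, uniformly on $[0,\bar Y]^2$. Their equations converge in $C^1$ to
$$y=K\sum_{\rm inputs}\exp\big(-\xi(y-K)-(1-\xi)(y'-s)\big).\tag{16}$$
The limiting inverter has slope $-(1-\xi)y/(1+\xi y)$. Its magnitude is at most $\min\{y,1/\xi\}$. It is at least $2(1-\xi)>1$ when the output is at least $y_0:=2/(1-2\xi)$.

Hence the limiting $N$ maps $[0,y_0]$ to values at least $2K-y_0$. On inputs at least $2K-y_0$, the output of (16) with $s=K$ is at most $2K\exp(\xi K-(1-\xi)(K-y_0))$. This tends to zero as $K\to\infty$.

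Fix $K\ge y_0+2$ large. For all sufficiently large $\alpha$ we then have:

- (P1) Each $N_s$ is decreasing, with $|N_s'|\ge\lambda>1$ wherever $N_s\ge y_0$. In particular, $N(y_0)\ge K+2$.
- (P2) $N\circ N$ maps $[0,y_0]$ into $[0,y_0/2]$, with slope at most $\frac12$.
- (P3) $J$ maps $[N(y_0),\bar Y]^2$ into $[0,y_0]$.

Fix any such $\alpha$. From now on, asymptotic notation refers to $n\to\infty$. Let $y^-$ be the fixed point of $N\circ N$ in $[0,y_0/2]$, and let $y^+=N(y^-)>N(y_0)$. These will encode the bits $1$ and $0$, respectively.

A *sharpener* with threshold $s$ is $N_s$ followed by copies of $N$. For small $\gamma>0$, a sharpener of length $O(\log(1/\gamma))$ maps inputs at most $s-\gamma$ to within $\gamma$ of one of $y^\pm$, and inputs at least $s+\gamma$ to within $\gamma$ of the other. The parity of its length decides which is which.

To see this, note that successive outputs alternate around $K$. By (P1), their distance from $K$ grows by a factor of at least $\lambda$ per step until one falls in $[0,y_0]$. From then on, (P2) gives geometric convergence.

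*Step 4: the port.* Define $\tau_n$ by $\Xi(\tau_n)=n(y^+-y^-)$. The gaps $\tau_{n+1}-\tau_n$ are at least $(y^+-y^-)/(1+2\alpha)$, so $\tau_n=\Omega(n)$. Since $\log\psi$ is 1-Lipschitz and $\int\psi\le1$, the series $\sum_n\psi(\tau_n)$ converges. Hence, for infinitely many $n$,
$$\Phi(\tau_{n+1})-\Phi(\tau_n)\ \ge\ \log\frac{\psi(\tau_n)}{\psi(\tau_{n+1})}\ \ge\ \frac1{2n},$$
since otherwise $\psi(\tau_n)=\Omega(n^{-1/2})$. Take such an $n$.

By calibration, $P(y^-)=1$. At $(1,y^+)$, (11) gives $\tau=\tau_{n+1}$, so $E(1,y^+)\le e^{-1/(2n)}S(1)$. The function $\log S(y)-\log E(y,y^+)$ is increasing, with derivative at most 10 on $[\frac12,1]$. Therefore $P(y^+)\le1-\frac1{20n}$.

Put $\gamma=1/(200An)$. A *receiver* is $P$ followed by a sharpener with threshold $1-\frac1{40n}$ and suitable parity. By stability, it maps inputs within $3\gamma$ of $y^\pm$ to outputs within $\gamma$ of the same point.

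For each circuit variable we form a *formula* of nodes. It passes each input of the variable's gate through a receiver, and continues as follows:

- For COPY, nothing more is needed.
- For NOR, apply $J$ and then an order-preserving sharpener with threshold $K$. If one input of $J$ is near $y^-$, its output is at least $N(y_0)\ge K+2$. If both are near $y^+$, its output is at most $y_0\le K-2$ by (P3).
- For the two outputs of PURIFY, apply order-preserving sharpeners with thresholds $K$ and $K+1$. Every receiver value is at distance at least $\frac12$ from one threshold. Values near $y^-$ lie below both, and values near $y^+$ lie above both.

Thus, if inputs are read as bits only when they are within $3\gamma$ of $y^\pm$, the formulas produce the required bits to within $\gamma$. All formulas have depth at most some $k=O(\log n)$.

*Step 5: the game.* Unfold each formula into a tree of tenants. The output node becomes a single *root* tenant. A tenant at an inverter or junction has $M$ children for each input. It shares one station with each child, calibrated as in Step 2 but with weights divided by $M$. A tenant at a port shares its station with the root of the corresponding input variable. Every station has exactly two tenants.

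The share constraint of tenant $i$ is
$$S(y_i)=\sum_{\text{non-ballast stations}}E(y_i,y_{i'}),\tag{17}$$
where $i'$ is the opposing tenant. This differs from (14) in two ways. Each input term of an inverter or junction is averaged over $M$ children. Also, there are *output terms* for the stations at which $i$ supplies another tenant's input.

For arguments in $[0,\bar Y]$, (12) bounds the output term of a non-root tenant by $O(1/M)$. A root meets at most $4M^k$ ports, so its output terms total $O(M^ke^{-\tau_n})$.

Let $\eta=\gamma/(4A^k)=n^{-O(1)}$. Choose $M=n^{O(1)}$ so that the first bound is at most $\eta$. Then $M^k=e^{O(\log^2n)}$, while $\tau_n=\Omega(n)$. For $n$ large, the second bound is also at most $\eta$. Fix such an $n$. The game now has linear size, bounded degrees and finitely many types of tenant.

Suppose $y\ge0$ satisfies every equation (17) with error at most $\eta$. Apply (13) and (15) to a tenant with largest $y_i$. This gives $S(y_i)\le S(\bar Y)-2+2\eta<S(\bar Y)$, so all $y_i$ lie in $[0,\bar Y]$.

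The stability property is unaffected by averaging over children. Applying it up a tree shows that the root differs by at most
$$2\eta(A+\dots+A^k)\le\gamma$$
from its formula evaluated at the input roots. Consequently, we solve the circuit by any reading that assigns the corresponding bit to values within $2\gamma$ of $y^\pm$, and assigns that bit only to values within $3\gamma$.

The game also has an exact equilibrium. Given the other coordinates in $[0,\bar Y]$, equation (17) has a unique solution $y_i\in[0,\bar Y]$, which depends continuously on them. Brouwer's theorem gives a simultaneous solution. The corresponding weights are positive, exhaust the shares, and equalize each tenant's marginal utilities. By concavity they form a Nash equilibrium.

*Step 6: approximate equilibria.* In an additive $\varepsilon$-equilibrium with $\varepsilon$ small, all non-ballast weights are bounded below by a constant. This follows from two deviations.

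First, suppose both weights at a station are below $t/3$. The tenant with the smaller fraction can raise it from at most $\frac12$ to at least $g(3)>\frac12$, at cost at most $C_0t$ by Lemma 3(b). So, for a small constant $t$, the larger weight is at least $t/3$.

Second, let the owner of the larger weight move half of it to its ballast. The ballast gains at least a positive constant, because $g'\ge g'(1)>0$ on $(0,1]$. The loss tends to zero with the opposing weight, because $g$ has a finite limit at infinity. So the opposing weight is bounded below too.

For each nonpassive tenant, fix one input station. Let $y_i$ be the positive part of its log marginal utility there, computed with the priorities defined above. We claim that (17) holds within $\eta$ once $\varepsilon$ is small enough, even if the priorities are rounded to sufficiently close rationals.

If not, take a sequence of violations in which $\varepsilon$ and the rounding errors tend to zero. Along a subsequence, the violating tenant's neighborhood of radius two has a fixed type, and its weights converge. In the limit, this tenant and its neighbors play exact best responses, with ballast weights possibly zero. Their optimality conditions give ballast weight $w_0(y_i)$ and give (11) at the tenant's other stations. So (17) holds exactly in the limit, a contradiction.

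Finally, each root's $y_i$ is a continuous function of two weights on a fixed compact set. A fixed rational polynomial for each type approximates it within $\gamma/10$. Comparing with fixed rational cutoffs then gives a reading of the kind required in Step 5, in polynomial time. By Fact 1, the problem is PPAD-hard. □
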